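\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Un}{\mathrm U}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Absolute extensors among coset spaces]{Characterization of absolute extensors among coset spaces of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge1$ we characterize the coset spaces of compact groups that are absolute extensors in dimension $n$, and we determine the $n$ for which $(n-1)$-connectedness suffices.
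\end{abstract}

\maketitle

\section{Introduction}

Which compact groups are absolute extensors in a given dimension? The following two statements answer this question for Abelian groups and for simply connected groups.

\begin{thmA}[Chigogidze \cite{C1}]
For a compact Abelian group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is a torus, that is, a power of the circle group.
\item[(b)] $G$ is an $AE(1)$-compactum.
\item[(c)] The exponential map of $G$ is $0$-soft.
\end{itemize}
\end{thmA}

\begin{thmB}[Chigogidze \cite{C2}]
Among compact groups, the simply connected $AE(1)$-groups, the $AE(2)$-groups and the $AE(3)$-groups all coincide with the products of simple, simply connected compact Lie groups. Only the trivial group is $AE(4)$.
\end{thmB}

The classification of all compact $AE(1)$-groups is recorded as an open problem in \cite[Section 1]{C3}, and we know of no later solution. Coset spaces of compact groups are always $AE(0)$ \cite{Us}, and the locally contractible ones are manifolds \cite{HK}. We know of no earlier characterization of those that are $AE(n)$ for $n\geq 1$.

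Two further results are closely related to Theorem A. Recall that an Abelian group $A$ is a \emph{Whitehead group} if $\Ext(A,\Z)=0$.
\begin{itemize}
\item[(1)] Shelah \cite{Sh} proved that the freeness of all Whitehead groups is independent of ZFC. Dually, ZFC does not decide whether every path connected compact Abelian group is a torus.
\item[(2)] Clausen and Scholze proved in ZFC that an Abelian group which is Whitehead in the condensed sense is free; see \cite{BLS} for other proofs and refinements. Dually, a compact Abelian group is a torus if every map into it from a zero-dimensional compactum is null-homotopic.
\end{itemize}

We extend Theorem A and statement (2) to all compact groups, all their coset spaces and all dimensions. Let $H^*$ denote \v Cech cohomology with integer coefficients, and consider the following condition on a compactum $X$.
\begin{itemize}
\item[$(F_n)$] $X$ is connected, $H^k(X)=0$ for $0<k<n$, the group $H^n(X)$ is free, and, if $n\ge2$, every finite covering of $X$ is trivial.
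\end{itemize}

\begin{thmC}
Let $L$ be a closed subgroup of a compact group $G$, let $X=G/L$, and let $n\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is an $AE(n)$-compactum.
\item[(b)] The endpoint map, from the space of paths starting at the base point to $X$, is $(n-1)$-soft.
\item[(c)] Every map into $X$ from a compactum of dimension less than $n$ is null-homotopic.
\item[(d)] $X$ satisfies $(F_n)$.
\item[(e)] For every compact group $\Gamma$ containing $G$ as a closed subgroup, the projection $\Gamma/L\to\Gamma/G$ is $n$-soft.
\end{itemize}
In particular, a compact group $G$ is $AE(1)$ if and only if it is connected and its quotient $G/G'$ by the closed commutator subgroup is a torus.
\end{thmC}

The last assertion solves the problem from \cite{C3}. Condition (b) takes the place of the $0$-softness of the exponential map. The Poincar\'e homology sphere shows that the clause on coverings cannot be dropped from $(F_n)$.

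For metrizable compacta the Kuratowski--Dugundji theorem gives $AE(n)=C^{n-1}\cap LC^{n-1}$. It is natural to ask whether, for coset spaces, it is enough to test (c) on spheres. The answer depends on the parity of $n$.

\begin{thmD}
Let $(K_n)$ be the assertion that every $(n-1)$-connected coset space of a compact group is an $AE(n)$-compactum.
\begin{itemize}
\item[(a)] If $n\ge3$ is odd, then $(K_n)$ is a theorem of ZFC.
\item[(b)] If $n=1$ or $n\geq2$ is even, then $(K_n)$ holds if and only if every Whitehead group is free. Hence it is independent of ZFC. When it fails, there is a counterexample which is also $LC^{n-1}$.
\end{itemize}
\end{thmD}

Finally, the homotopical characterization does not require compactness.

\begin{thmE}
Let $X$ be the quotient of a locally compact group by an arbitrary closed subgroup, and let $n\ge1$. Then $X$ is an absolute extensor for compacta of dimension at most $n$ if and only if every map into $X$ from a compactum of dimension less than $n$ is null-homotopic.
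\end{thmE}

As in \cite{C1}, we decompose a space into a well-ordered spectrum of soft maps with metrizable fibers. This method goes back to Haydon \cite{Ha} and \v S\v cepin; see \cite{C0}. In \cite{C1} the spectrum is obtained from the extension property. Here it is obtained from a basis of $H^n(X)$, by a closing-off argument of the kind familiar from almost free groups \cite{EM}.

\section{Preliminaries}

Spaces are Hausdorff, maps and homomorphisms of topological groups are continuous, and subgroups of topological groups are closed. A compactum is a compact space, and dimension is covering dimension. We write $G^\circ$ for the identity component of $G$.

A map $f\colon X\to Y$ is \emph{$n$-soft} if the following holds for every compactum $Z$ with $\dim Z\le n$, every closed $Z_0\subseteq Z$ and every map $h\colon Z\to Y$: each lifting of $h|Z_0$ to $X$ extends to a lifting of $h$. A space is $AE(n)$ if its map to a point is $n$-soft. Pullbacks and compositions of $n$-soft maps are $n$-soft. By transfinite induction, so are the limit projections of a continuous well-ordered spectrum with $n$-soft short projections. We write $C^{n-1}$ and $LC^{n-1}$ for $(n-1)$-connected and locally $(n-1)$-connected; simple connectedness includes path connectedness.

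We use the following known facts.

\smallskip
\noindent(P1) If $L\subseteq K$ are subgroups of a locally compact group $G$, then $G/L\to G/K$ is a Hurewicz fibration (Skljarenko \cite[Theorem 15]{Sk}; see also \cite{HK,KM}).

\smallskip
\noindent(P2) An open surjection of metric compacta is $n$-soft if its fibers are $C^{n-1}$ and form an equi-$LC^{n-1}$ family. This is a case of Michael's selection theorem \cite[Theorem 1.2]{Mi}.

\smallskip
\noindent(P3) If the fibers of a surjection $p\colon Y\to X$ of compacta have zero reduced cohomology in degrees less than $n$, then $p^*$ is injective in degrees at most $n$ (Vietoris--Begle; see \cite[6.9.15]{Sp}).

\smallskip
\noindent(P4) Let $T$ be a compact connected Abelian group with character group $\widehat T$. Then $H^1(T)\cong\widehat T$, $\pi_0(T)\cong\Ext(\widehat T,\Z)$ and $\pi_1(T)\cong\Hom(\widehat T,\Z)$. If $T$ is path connected, it is locally path connected \cite[Chapter 8]{HM}. Whitehead groups are torsion-free and separable: every finite subset lies in a finitely generated direct summand \cite[Chapter XII]{EM}. In particular, $\Hom(A,\Z)=\Ext(A,\Z)=0$ implies $A=0$.

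\smallskip
\noindent(P5) Let $G$ be compact and $C=(G^\circ)'$. There is a surjective homomorphism $\rho\colon P\to C$ with totally disconnected kernel, where $P=\prod S_j$ is a product of simple, simply connected compact Lie groups. The groups $\rho(S_j)$ are the minimal nontrivial connected normal subgroups of $C$ \cite[Chapter 9]{HM}.

\smallskip
In (P5), $G$ permutes the groups $\rho(S_j)$ by conjugation. The orbits are finite, because each $\rho(S_j)$ survives in some Lie quotient of $G$, and only finitely many survive in any one such quotient. Grouping the factors by orbits, we write $P=\prod_{i\in I}P_i$, where each $P_i$ is a simply connected compact Lie group and $\rho(P_i)$ is normal in $G$.

The following notation applies to any product $P=\prod_{i\in I}P_i$ of compact connected Lie groups, any subgroup $Q$, and $X=P/Q$. For $B\subseteq I$ let $P_B=\prod_{i\in B}P_i$. Let $N_B$ be the kernel of $P\to P_B$ and $Q_B$ the image of $Q$ in $P_B$. For $B\subseteq D\subseteq I$ put
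\[
X_B=P_B/Q_B=P/QN_B,\qquad X_{B,D}=QN_B/QN_D .
\]
Thus $X_{B,D}$ is the fiber of $X_D\to X_B$. The group $N_B$ acts transitively on it, so
\begin{equation}\label{fiber}
X_{B,D}\cong P_{D\setminus B}/(Q\cap N_B)_{D\setminus B}.
\end{equation}
The letters $s,t$ denote finite subsets of $I$. Each $X_s$ is a closed connected manifold, and $X_B=\varprojlim_{s\subseteq B}X_s$. If the $P_i$ are simply connected and $Q$ is connected, then every $X_s$ is simply connected.

An inverse system of groups is \emph{pro-trivial} if every term receives a trivial bonding map from a later term.

\begin{lem}\label{pro}
Let $X$ be the limit of an inverse system of pointed closed connected manifolds $X_s$.
\begin{itemize}
\item[(i)] If $k\geq1$, $H^k(X)=0$ and $H^{k+1}(X)$ is torsion-free, then $\{H_k(X_s)\}$ is pro-trivial.
\item[(ii)] Let $n\ge2$ and let $\{\pi_k(X_s)\}$ be pro-trivial for $1\le k<n$. Then all finite coverings of $X$ are trivial, $H^k(X)=0$ for $0<k<n$, and $H^n(X)=\varinjlim\Hom(\pi_n(X_s),\Z)$.
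\end{itemize}
\end{lem}

\begin{proof}
(i) By universal coefficients and continuity, the direct limits of both $\Hom(H_k(X_s),\Z)$ and $\Ext(H_k(X_s),\Z)$ vanish. All the groups are finitely generated. Hence, given $s$, some bonding map $H_k(X_t)\to H_k(X_s)$ kills the torsion subgroup, and some bonding map into $H_k(X_t)$ has torsion image. Their composition is zero.

(ii) Every finite covering of $X$ is induced from some $X_s$, which gives the first assertion. By the Hurewicz theorem for inverse systems \cite[Chapter II, \S4]{MS}, the systems $\{H_k(X_s)\}$, $0<k<n$, are pro-trivial, and $\{\pi_n(X_s)\}$ and $\{H_n(X_s)\}$ are isomorphic pro-groups. Now apply universal coefficients.
\end{proof}

\section{Characterization of $AE(n)$ coset spaces}

The necessity of $(F_n)$ does not depend on a group action.

\begin{lem}\label{nec}
Let $X$ be a nonempty compactum and $n\ge1$. If every map into $X$ from a compactum of dimension less than $n$ is null-homotopic, then $X$ satisfies $(F_n)$.
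\end{lem}

\begin{proof}
Clearly $X$ is path connected. Choose a surjection $r\colon S\to X$ from a zero-dimensional compactum. The join of $k+1$ copies of $S$ is a quotient of $S^{k+1}\times\Delta^k$. It is also the inverse limit of the corresponding joins of finite quotients of $S$, which are $(k-1)$-connected $k$-dimensional polyhedra. Put
\[
S_k=\{(z_0,\dots,z_k)\in S^{k+1}: r(z_0)=\dots=r(z_k)\},
\]
and let $Y_k$ be the image of $S_k\times\Delta^k$ in the join. Then $\dim Y_k\le k$, and $r$ induces a surjection $p_k\colon Y_k\to X$. The fiber over $x$ is the join of $k+1$ copies of $r^{-1}(x)$, so its reduced cohomology vanishes below degree $k$. By (P3), $p_n^*$ is injective in degrees at most $n$.

Let $W\subseteq Y_n$ be the image of $S_n\times\partial\Delta^n$. It lies in the limit of the $(n-1)$-skeleta, so $\dim W<n$ and $p_n|W$ is null-homotopic. Therefore $p_n$ extends over $Y_n\cup\operatorname{Cone}(W)$, and in positive degrees $p_n^*$ factors through $H^*(Y_n,W)$. So $H^k(X)$ embeds in $H^k(Y_n,W)$ for $0<k\le n$.

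Since $Y_n\setminus W\cong S_n\times\R^n$, the group $H^k(Y_n,W)$ is zero for $k\ne n$. For $k=n$ it is the group of continuous functions $S_n\to\Z$. This group is free by N\"obeling's theorem \cite{No}, as $S_n$ is a zero-dimensional compactum. Subgroups of free groups are free, so $H^n(X)$ is free.

If $n\ge2$, then $p_1$ is null-homotopic. Given a covering of $X$, lifting a null-homotopy gives disjoint liftings of $p_1$ which exhaust the fibers of the covering. Each lifting is constant on the fibers of $p_1$, since these are connected. The liftings thus descend to sections which trivialize the covering.
\end{proof}

For the converse we first treat a single step of a spectrum.

\begin{lem}\label{soft}
Let $L\subseteq K$ be subgroups of a compact group $\Gamma$. If $K/L$ is metrizable, $C^{n-1}$ and $LC^{n-1}$, then $\Gamma/L\to\Gamma/K$ is $n$-soft.
\end{lem}

\begin{proof}
As $N$ runs over the normal subgroups of $\Gamma$ with Lie quotient, the groups $K\cap LN$ form a filtered family with intersection $L$. Since $K/L$ is first countable, countably many of them already have intersection $L$. So there is a normal subgroup $N$ with $\Gamma/N$ metrizable and $K\cap LN=L$.

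Let $q\colon\Gamma/LN\to\Gamma/KN$ be the projection. The natural map from $\Gamma/L$ to the pullback of $q$ along $\Gamma/K\to\Gamma/KN$ is surjective, and it is injective because $K\cap LN=L$. Hence it is a homeomorphism.

The map $q$ is open. For a $\Gamma$-invariant metric on $\Gamma/LN$, all its fibers are isometric to the compactum $KN/LN\cong K/L$. They therefore form an equi-$LC^{n-1}$ family. By (P2), $q$ is $n$-soft, and so is its pullback.
\end{proof}

\begin{lem}\label{red}
Let $G$ be compact and let $X=G/L$ be connected. With $C,P,\rho$ as in \textup{(P5)}, put $Q=\rho^{-1}(L)$, $R=C(G^\circ\cap L)$ and $T=G/CL$.
\begin{itemize}
\item[(i)] $G=G^\circ L$, the space $T$ is the compact connected Abelian group $G^\circ/R$, and $\widehat T$ embeds in $H^1(X)$.
\item[(ii)] If $X$ satisfies $(F_n)$ with $n\ge2$, then $G=CL$, $X=P/Q$, and $Q$ is connected.
\item[(iii)] If $X$ is simply connected, then $G=CL$, $X=P/Q$, and $Q$ is path connected.
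\end{itemize}
\end{lem}

\begin{proof}
The space $G/G^\circ L$ is both connected and zero-dimensional, so $G=G^\circ L$ and $T=G^\circ/R$. The fibers of $X\to T$ are copies of the path connected space $P/Q$. Thus (i) follows from (P3) and (P4).

In (ii), $\widehat T=0$ by (i), so $G=CL$ and $X=P/Q$. If $Q$ had a proper open normal subgroup $Q_1$, then $P/Q_1\to X$ would be a nontrivial finite covering.

In (iii), the homotopy sequence of $X\to T$ shows that $T$ is simply connected. By (P4), $\widehat T=0$. The homotopy sequence of $P\to X$ then gives $\pi_0(Q)=0$.
\end{proof}

The next two lemmas use the notation of Section 2.

\begin{lem}\label{local}
Let $X=P/Q$ be $C^{n-1}$ and let all $X_s$ be simply connected. Suppose that for every $s$ there is $t\supseteq s$ such that, for $1\le k\le n$, the image of $\pi_k(X_t)$ in $\pi_k(X_s)$ lies in the image of $\pi_k(X)$. Then $X$ is $LC^{n-1}$.
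\end{lem}

\begin{proof}
Let $\Phi_s$ be the fiber of $X\to X_s$ over the base point. It is path connected. For $1\le k<n$ the boundary map $\pi_{k+1}(X_t)\to\pi_k(\Phi_t)$ is onto. By naturality and the choice of $t$, the map $\pi_k(\Phi_t)\to\pi_k(\Phi_s)$ is trivial.

Let $O\subseteq X_s$ be a neighborhood of the base point, and let $O'\subseteq X_t$ be an open ball about the base point which projects into $O$. By (P1), the inclusion of $\Phi_t$ in the preimage of $O'$ is a weak equivalence. Hence every map of a $k$-sphere, $k<n$, into the preimage of $O'$ is null-homotopic in the preimage of $O$. These preimages form a base at the base point, and $X$ is homogeneous.
\end{proof}

\begin{lem}\label{count}
Let $P$ be a countable product of simply connected compact Lie groups. If $X=P/Q$ satisfies $(F_n)$ with $n\ge2$, then $X$ is $C^{n-1}$ and $LC^{n-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{red}(ii), $Q$ is connected. So $X$ is the limit of a tower of fiber bundles $X_{j+1}\to X_j$ of simply connected manifolds, cofinal among the $X_s$. By Lemma \ref{pro}(i) and the Hurewicz theorem for inverse systems, $\{\pi_k(X_j)\}$ is pro-trivial for $k<n$.

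Put $M_j=\pi_n(X_j)$ and $M_j^*=\Hom(M_j,\Z)$. By Lemma \ref{pro}(ii), the group $A=\varinjlim M_j^*$ equals $H^n(X)$ and is free. We show that $\{M_j\}$ satisfies the Mittag-Leffler condition.

Fix $j$. The image of $M_j^*$ lies in a finitely generated direct summand $A_1$ of $A$. For large $l$ the inclusion of $A_1$ lifts to $\sigma\colon A_1\to M_l^*$, in such a way that $M_j^*\to M_l^*$ is the composition of $M_j^*\to A_1$ with $\sigma$. For $x\in M_l$, the functional $a\mapsto\sigma(a)(x)$ extends from $A_1$ to $A$. For each $l'\ge l$, the induced functional on $M_{l'}^*$ is evaluation at some $x'\in M_{l'}$. The images of $x$ and $x'$ in $M_j$ agree modulo torsion. Thus the images of the groups $M_{l'}$ in $M_j$ stabilize modulo torsion. The torsion subgroup of $M_j$ is finite, so the images themselves stabilize.

The exact sequences \cite[IX.3]{BK}
\[
0\to{\varprojlim}^1\pi_{k+1}(X_j)\to\pi_k(X)\to\varprojlim\pi_k(X_j)\to0
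\]
now show that $X$ is $C^{n-1}$. They also show that, for $k\le n$, the stable image in $\pi_k(X_j)$ is the image of $\pi_k(X)$. Lemma \ref{local} completes the proof.
\end{proof}

A well-ordered chain of sets is \emph{continuous} if at limit ordinals it takes unions (for an increasing chain) or intersections (for a decreasing one).

\begin{pro}\label{chain}
Let $P=\prod_{i\in I}P_i$ be a product of simply connected compact Lie groups, and let $X=P/Q$ satisfy $(F_n)$ with $n\ge2$. There is a continuous increasing chain $(B_\alpha)$ from $\emptyset$ to $I$ such that each $B_{\alpha+1}\setminus B_\alpha$ is countable and each $X_{B_\alpha,B_{\alpha+1}}$ satisfies $(F_n)$.
\end{pro}

\begin{proof}
We use induction on $\tau=|I|$. The countable case is trivial, so let $\tau>\omega$. By Lemma \ref{red}(ii), $Q$ is connected, and all $X_s$ are simply connected.

Fix a basis $E$ of $H^n(X)$. Each $H^*(X_s)$ is finitely generated, and $H^*(X)=\varinjlim H^*(X_s)$. We can therefore choose finite sets $f(s)\supseteq s$, with $f(\emptyset)=\emptyset$, such that:
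\begin{itemize}
\item[(1)] every class in $H^*(X_s)$ which vanishes on $X$ vanishes on $X_{f(s)}$;
\item[(2)] the image of $H^n(X_s)$ in $H^n(X)$ lies in the span of those elements of $E$ which come from $X_{f(s)}$.
\end{itemize}
Call $B\subseteq I$ \emph{admissible} if $f(s)\subseteq B$ for all finite $s\subseteq B$.

\smallskip
\emph{Claim 1. If $B\subseteq D$ are admissible, then $H^*(X_B)\to H^*(X_D)$ is injective. Its cokernel is zero in degrees $0<k<n$ and free in degree $n$.}

By (1), $H^*(X_B)$ and $H^*(X_D)$ embed in $H^*(X)$. By (2), their images in degree $n$ are spanned by subsets of $E$. The claim follows.

\smallskip
\emph{Claim 2. If $B\subseteq D$ are admissible, then $F=X_{B,D}$ satisfies $(F_n)$.}

For finite $s\subseteq D$ let $F_s$ be the fiber of the bundle $X_s\to X_{s\cap B}$. It is a closed connected manifold, and $F=\varprojlim F_s$. The bases are simply connected, so the direct limit of the Serre spectral sequences converges to $H^*(X_D)$ and has
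\[
E_2^{p,q}=\varinjlim H^p\bigl(X_{s\cap B};H^q(F_s)\bigr).
\]
Here $E_2^{p,0}=H^p(X_B)$ and $E_2^{0,q}=H^q(F)$. If $H^q(F)=0$, then each of the finitely generated groups $H^q(F_s)$ is killed at a later stage, and the whole $q$-th row vanishes. So if $k\geq1$ and $H^q(F)=0$ for $0<q<k$, there is an exact sequence
\[
H^k(X_B)\to H^k(X_D)\to H^k(F)\to H^{k+1}(X_B)\to H^{k+1}(X_D).
\]
The last map is injective, so $H^k(F)$ is the cokernel of the first. By Claim 1 and induction on $k$, we get that $H^k(F)=0$ for $0<k<n$ and that $H^n(F)$ is free.

Finally, $\pi_1(F_s)$ is a quotient of $\pi_2(X_{s\cap B})$, so it is Abelian and equals $H_1(F_s)$. Since $H^1(F)=0$ and $H^2(F)$ is torsion-free, $\{\pi_1(F_s)\}$ is pro-trivial by Lemma \ref{pro}(i). By Lemma \ref{pro}(ii), all finite coverings of $F$ are trivial. This proves Claim 2.

\smallskip
Write $I=\{i_\alpha:\alpha<\tau\}$, and for $\alpha\le\tau$ let $D_\alpha$ be the least admissible set containing $\{i_\beta:\beta<\alpha\}$. This is a continuous chain from $\emptyset$ to $I$, and $|D_\alpha|<\tau$ for $\alpha<\tau$.

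Let $B=D_\alpha$ and $D=D_{\alpha+1}$. By Claim 2, the inductive hypothesis applies to the presentation \eqref{fiber} of $X_{B,D}$. For $B\subseteq B'\subseteq B''\subseteq D$, formula \eqref{fiber} also shows that the fiber associated in this presentation with the sets $B'\setminus B\subseteq B''\setminus B$ is $X_{B',B''}$. We thus obtain a chain of the required kind from $D_\alpha$ to $D_{\alpha+1}$. Concatenate these chains.
\end{proof}

\begin{pro}\label{suff}
Let $L\subseteq G$ be subgroups of a compact group $\Gamma$, and let $X=G/L$. Assume either that $n=1$, $X$ is connected and the group $T$ of Lemma \ref{red} is a torus, or that $n\ge2$ and $X$ satisfies $(F_n)$. Then $\Gamma/L\to\Gamma/G$ is $n$-soft.
\end{pro}

\begin{proof}
It suffices to find a continuous decreasing chain of subgroups $(K_\alpha)$ from $G$ to $L$ with every $K_\alpha/K_{\alpha+1}$ metrizable, $C^{n-1}$ and $LC^{n-1}$. Indeed, the spaces $\Gamma/K_\alpha$ then form a continuous spectrum, whose short projections are $n$-soft by Lemma \ref{soft}.

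We keep the notation of Lemma \ref{red}. Each $\rho(N_B)$ is normal in $G$, so $K(B)=L\rho(N_B)$ is a subgroup. We have $K(\emptyset)=CL$, $K(I)=L$ and $\rho^{-1}(K(B))=QN_B$. Consequently
\[
K(B)/K(D)\cong X_{B,D}\qquad(B\subseteq D\subseteq I),
\]
where the right side is formed from $P$ and $Q$. By compactness, a continuous chain of sets $B$ gives a continuous chain of groups $K(B)$.

If $n\ge2$, then $G=CL$. Take $K_\alpha=K(B_\alpha)$, with $B_\alpha$ from Proposition \ref{chain}, and apply \eqref{fiber} and Lemma \ref{count}.

Let $n=1$. To pass from $CL$ to $L$, use the groups $K(B)$ for the initial segments $B$ of a well-ordering of $I$. The successive quotients are coset spaces of the groups $P_i$, hence closed connected manifolds.

To pass from $G$ to $CL$, fix a basis $E$ of $\widehat T$. The compact group $L$ acts by conjugation on the discrete group $\widehat T$, so its orbits are finite. Every element of $E$ therefore lies in a countable subset of $E$ whose span is $L$-invariant. Taking unions, we obtain a continuous chain $(E_\alpha)$ from $\emptyset$ to $E$ with countable differences and $L$-invariant spans.

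Let $R_\alpha\subseteq G^\circ$ be the common kernel of the characters in $E_\alpha$. It is normalized by $L$ and contains $R\supseteq G^\circ\cap L$. The groups $LR_\alpha$ form a continuous chain from $G$ to $CL$, and $LR_\alpha/LR_{\alpha+1}\cong R_\alpha/R_{\alpha+1}$ is a metrizable torus.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a)$\Rightarrow$(b). A lifting problem for the endpoint map over a pair $(Z,Z_0)$ asks for an extension to $Z\times[0,1]$ of a map $(Z\times\{0,1\})\cup(Z_0\times[0,1])\to X$. If $\dim Z<n$, then $\dim(Z\times[0,1])\le n$.

(b)$\Rightarrow$(c). Take $Z_0=\emptyset$.

(c)$\Rightarrow$(d) is Lemma \ref{nec}.

(d)$\Rightarrow$(e) is Proposition \ref{suff}. For $n=1$, note that $\widehat T$ is free by Lemma \ref{red}(i), so $T$ is a torus.

(e)$\Rightarrow$(a). Take $\Gamma=G$.

These arguments also show that $X$ is $AE(1)$ exactly when it is connected and $T$ is a torus. For trivial $L$ this is the last assertion of the theorem.
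\end{proof}

\section{Whitehead groups}

Call a compact group a \emph{standard product} if it is a product of unitary groups and of simple, simply connected compact Lie groups. For fixed $k\geq1$, the groups $\pi_k$ of such factors fall into finitely many isomorphism classes, by stability for the classical series. Hence the $k$-th homotopy group $V$ of a standard product, with its product topology, has the form $tV\times\Z^J$. Here the torsion subgroup $tV$ is compact and has finite exponent. The group $V^*$ of continuous homomorphisms $V\to\Z$ is free, and $\Hom(V^*,\Z)=V/tV$.

\begin{lem}\label{bij}
A continuous bijective homomorphism $\varphi\colon V\to W$ between groups of this form is a homeomorphism.
\end{lem}

\begin{proof}
By compactness, $\varphi$ maps $tV$ homeomorphically onto $tW$. It induces a bijection $V/tV\to W/tW$, which is $\Hom(\varphi^*,\Z)$. So $\varphi^*\colon W^*\to V^*$ is injective, and its cokernel $A$ satisfies $\Hom(A,\Z)=\Ext(A,\Z)=0$. By (P4), $\varphi^*$ is an isomorphism, so $V/tV\to W/tW$ is a homeomorphism. With respect to the product decompositions, $\varphi$ is triangular with continuously invertible diagonal entries. Its inverse is therefore continuous.
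\end{proof}

Let $L\subseteq G$ be standard products. We form $G_s$, $L_s$ and $X_s$ from the factors of $G$, as in Section 2. Lie groups have no small subgroups. So every map $L\to L_s$ factors through a finite subproduct of $L$, and every projection of $L$ to a finite subproduct factors through some $L_s$. Thus $\{\pi_k(L_s)\}$ is isomorphic, as a pro-group, to the system of finite subproducts of $\pi_k(L)$. In particular the homomorphisms $\varphi_k\colon\pi_k(L)\to\pi_k(G)$ are continuous.

By (P1), the space $X=G/L$ is $C^{n-1}$ if and only if
\begin{equation}\label{conn}
\varphi_k\text{ is bijective for }k\le n-2\text{ and surjective for }k=n-1.
\end{equation}

\begin{pro}\label{std}
Let $L\subseteq G$ be standard products satisfying \eqref{conn}, where $n\ge2$. Let $A$ be the cokernel of $\varphi_{n-1}^*\colon\pi_{n-1}(G)^*\to\pi_{n-1}(L)^*$. Then $A$ is a Whitehead group, and $X=G/L$ is $AE(n)$ if and only if $A$ is free. If $n$ is odd, then $A=0$.
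\end{pro}

\begin{proof}
Since $\varphi_{n-1}$ is onto, $\varphi_{n-1}^*$ is injective and $\Hom(\varphi_{n-1}^*,\Z)$ is onto. Hence $\Ext(A,\Z)=0$.

For $k<n$ all the maps $\pi_k(L_s)\to\pi_k(G_s)$ are onto. For $k\le n-2$ they form an isomorphism of pro-groups, by Lemma \ref{bij}. The homotopy sequences of $G_s\to X_s$ now show that every $X_s$ is simply connected and that $\{\pi_k(X_s)\}$ is pro-trivial for $k<n$. By Lemma \ref{pro}(ii) and Theorem C, $X$ is $AE(n)$ exactly when the torsion-free group
\[
H^n(X)=\varinjlim\Hom(\pi_n(X_s),\Z)
\]
is free. We use the exact sequences
\[
\pi_n(G_s)\to\pi_n(X_s)\to\pi_{n-1}(L_s)\to\pi_{n-1}(G_s)\to0,
\]
together with the finiteness of the homotopy groups of compact Lie groups in positive even degrees \cite{Se}.

If $n$ is odd, then $\pi_{n-1}(L_s)$ is finite, so $A=0$. Moreover $\Hom(\pi_n(X_s),\Z)$ embeds in $\Hom(\pi_n(G_s),\Z)$. Thus $H^n(X)$ embeds in the free group $\pi_n(G)^*$, and is free.

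If $n$ is even, then $\pi_n(G_s)$ is finite. Applying $\Hom(-,\Z)$ and passing to the limit, we get an exact sequence
\[
0\to A\to H^n(X)\to\varinjlim\Ext(\pi_{n-1}(G_s),\Z).
\]
The last group has a finite exponent $c$. So $A\subseteq H^n(X)\cong cH^n(X)\subseteq A$, and one of the groups $A$, $H^n(X)$ is free exactly when the other is.
\end{proof}

\begin{pro}\label{pos}
The assertion $(K_n)$ holds if $n\ge3$ is odd. It holds for every $n$ if all Whitehead groups are free.
\end{pro}

\begin{proof}
Let $X$ be an $(n-1)$-connected coset space. We use the notation of Lemma \ref{red}.

If $n=1$, then $T$ is path connected, so $\widehat T$ is a Whitehead group. If it is free, Proposition \ref{suff} applies.

If $n\ge2$, then $X=P/Q$ with $Q$ path connected. Since $\pi_1(P_s)=\pi_2(P_s)=0$, we have $\pi_2(X_s)\cong\pi_1(Q_s)$, and likewise $\pi_2(X)\cong\pi_1(Q)$.

Let $n=2$. By Lemma \ref{pro}(ii), $X$ has no nontrivial finite coverings, $H^1(X)=0$, and $H^2(X)=\varinjlim\Hom(\pi_1(Q_s),\Z)$. The last group is the character group of the path connected group $Q/Q'$, so it is a Whitehead group. If it is free, Theorem C applies.

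Let $n\ge3$. Then $Q$ is simply connected. Apply Lemma \ref{red}(iii) to $Q$ and its trivial subgroup. The homomorphism given by (P5) is then onto $Q$, and its kernel is both path connected and totally disconnected. So $Q$ is a standard product, as is $P$. Proposition \ref{std} finishes the proof.
\end{proof}

\begin{pro}\label{ex}
Let $A$ be a nonfree Whitehead group and let $n=2m\ge2$. There is a coset space of a compact group which is $C^{n-1}$ and $LC^{n-1}$ but not $AE(n)$.
\end{pro}

\begin{proof}
We choose a suitable presentation of $A$ and realize it by representations.

\smallskip
\emph{The presentation.} Take a free resolution $0\to F_1\xrightarrow{\iota}F_0\to A\to0$, and let $J_1,J_0$ be bases of $F_1,F_0$. Put $c=m!$. Since $A$ is torsion-free, $F_1/cF_1\to F_0/cF_0$ is injective. It splits, because free $\Z/c$-modules are injective. Lifting a splitting, we get $\sigma\colon F_0\to F_1$ with $\sigma\iota=1+c\theta$ for an endomorphism $\theta$ of $F_1$. The homomorphism
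\[
\mu=(\iota,\,1+c\theta)\colon F_1\to F_0\oplus F_1
\]
is injective. Its cokernel is $A\oplus F_1$, as one sees from the automorphism $(a,b)\mapsto(a,b-\sigma a)$. This cokernel is a nonfree Whitehead group. For $i\in J_1$ write
\[
\iota(i)=\sum_{j\in J_0}e_{ij}\,j,\qquad\theta(i)=\sum_{i'\in J_1}\theta_{ii'}\,i'.
\]

\smallskip
\emph{Two representations.} A unitary representation of a compact group $\Lambda$ induces homomorphisms $\pi_k(\Lambda)\to\pi_k(\Un)$, where $\Un$ is the stable unitary group. These are additive under direct sums, so they are defined for virtual representations. Recall that $\pi_k(\Un)$ is $\Z$ for odd $k$ and zero for even $k$, and that $\pi_k(\Un(N))=\pi_k(\Un)$ for $k<2N$.

The Adams operation $\psi^r$, regarded as a virtual representation of $\Un(n)$, acts on $\pi_{2l-1}(\Un(n))=\widetilde K(S^{2l})$, $1\le l\le m$, as multiplication by $r^l$ \cite{Ad}. Therefore the $m$-th difference
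\[
u=\sum_{r=0}^m(-1)^{m-r}\binom mr\psi^r
\]
acts as zero on $\pi_k$ for $k\le n-2$, and as multiplication by $c$ on $\pi_{n-1}$.

Let $\delta$ be a half-spin representation of $\Spin(n)$. The associated bundle on $S^n=\Spin(n+1)/\Spin(n)$, minus its rank, generates $\widetilde K(S^n)$ \cite{ABS}. Equivalently, the composition of the boundary map $\pi_n(S^n)\to\pi_{n-1}(\Spin(n))$ with $\delta_*$ is an isomorphism. Write $\kappa$ for the inclusion $\Spin(n)\to\Spin(n+1)$. Then $\kappa_*$ is bijective on $\pi_k$ for $k\le n-2$, and
\begin{equation}\label{spin}
(\kappa_*,\delta_*)\colon\pi_{n-1}(\Spin(n))\to\pi_{n-1}(\Spin(n+1))\times\Z
\end{equation}
is an isomorphism.

\smallskip
\emph{The space.} Let $L=\Spin(n)^{J_0}\times\Un(n)^{J_1}\times\Un(n)^{J_1}$, with elements $(x,y,z)$. We also write $y_i$ and $z_i$ for the standard representations of the corresponding factors. For $i\in J_1$ consider the virtual representation
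\[
v_i=\sum_j e_{ij}\,\delta(x_j)+y_i+\sum_{i'}\theta_{ii'}\,u(y_{i'}),
\]
in which the sums are finite. Modulo trivial representations, write $v_i=a_i-b_i$, where $a_i$ and $b_i$ are actual representations depending only on $(x,y)$. We can arrange that they have the same dimension $d_i$ and that both contain $y_i$. Put
\[
G=\Spin(n+1)^{J_0}\times\prod_{i\in J_1}\bigl(\Un(d_i+n)\times\Un(d_i+n)\bigr).
\]
Embed $L$ in $G$ by $(x,y,z)\mapsto\bigl(\kappa x,(a_i\oplus z_i,\,b_i\oplus z_i)_i\bigr)$, and let $X=G/L$. Both $L$ and $G$ are standard products.

Let $k<n$. In $\pi_k(G)$ subtract the second unitary coordinate of each pair from the first. In these coordinates,
\[
\varphi_k(x,y,z)=\bigl(\kappa_*x,\ v_*(x,y),\ b_*(x,y)+z\bigr).
\]
For $k\le n-2$ we have $v_*(x,y)=e\delta_*x+y$, so $\varphi_k$ is bijective. For $k=n-1$ use \eqref{spin}, and replace $z$ by $b_*(x,y)+z$ in the domain. After these topological changes of coordinates, $\varphi_{n-1}$ is the product of an identity map with
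\[
\Z^{J_0}\times\Z^{J_1}\to\Z^{J_1},\qquad(w,y)\mapsto ew+(1+c\theta)y .
\]
This map is $\Hom(\mu,\Z)$. It is onto, since $\operatorname{coker}\mu$ is a Whitehead group. So \eqref{conn} holds and $X$ is $C^{n-1}$. The cokernel of $\varphi_{n-1}^*$ is $\operatorname{coker}\mu$, which is not free. By Proposition \ref{std}, $X$ is not $AE(n)$.

\smallskip
\emph{Local connectedness.} We first show that $\varphi=\varphi_{n-1}$ is open. Put $F=F_0\oplus F_1$. The annihilators of finitely generated subgroups $D\subseteq F$ form a base at zero in $\Hom(F,\Z)$. By separability (P4), we may enlarge $D$ so that its image in $F/\mu F_1$ is a direct summand. Then $F/(\mu F_1+D)$ is a Whitehead group. A homomorphism $\mu F_1\to\Z$ vanishing on the finitely generated group $\mu F_1\cap D$ extends by zero on $D$, and then extends to $F$. Hence $\Hom(\mu,\Z)$ is open, and so is $\varphi$.

We now check the hypothesis of Lemma \ref{local}. The proof of Proposition \ref{std} shows that the $X_s$ are simply connected and settles the degrees $k<n$. For $k=n$, fix $s$, and let $V_s$ be the kernel of $\pi_{n-1}(L)\to\pi_{n-1}(L_s)$. It is open. Choose $t\supseteq s$ so that the kernel of $\pi_{n-1}(G)\to\pi_{n-1}(G_t)$ lies in $\varphi(V_s)$. Then choose $t'\supseteq t$ so that the image of $\pi_{n-1}(L_{t'})$ in $\pi_{n-1}(L_t)$ lies in the image of $\pi_{n-1}(L)$.

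Let $\xi\in\pi_n(X_{t'})$. The image of $\partial\xi$ in $\pi_{n-1}(L_t)$ lifts to some $w\in\pi_{n-1}(L)$, and $\varphi(w)$ vanishes in $\pi_{n-1}(G_t)$. After subtracting an element of $V_s$ from $w$, we have $\varphi(w)=0$. Thus $w=\partial\eta$ for some $\eta\in\pi_n(X)$. The images of $\xi$ and $\eta$ in $\pi_n(X_s)$ differ by an element coming from $\pi_n(G_s)$, hence from $\pi_n(G)$. So the image of $\xi$ comes from $\pi_n(X)$, and $X$ is $LC^{n-1}$.
\end{proof}

For $n=1$, the dual of a nonfree Whitehead group is $C^0$ and $LC^0$ by (P4), and it is not $AE(1)$ by Theorem A. Together with Propositions \ref{pos} and \ref{ex} and Shelah's theorem \cite{Sh}, this proves Theorem D.

\section{Locally compact groups}

\begin{proof}[Proof of Theorem E]
Necessity follows by extending a map from $Z\times\{0,1\}$ to $Z\times[0,1]$.

For sufficiency, let $X=G/L$ satisfy the null-homotopy condition. Then $X$ is path connected, so $G^\circ$ acts transitively on it by (P1). As $G^\circ$ is $\sigma$-compact, $X$ is a coset space of $G^\circ$, and we may assume that $G$ is connected. Choose a compact normal subgroup $N$ such that $G/N$ is a Lie group, and let $M$ be the connected manifold $G/LN$.

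\smallskip
\emph{Case $n=1$.} By (P1), $G\to M$ has local sections. Hence $p\colon X\to M$ is a locally trivial bundle with compact fiber $F=N/(N\cap L)$.

Let $r\colon Z\to F$ be a map from a zero-dimensional compactum. It is null-homotopic in $X$. So in the homotopy fiber of $p$, which is homotopy equivalent to $F$, it is homotopic to a map into the loop space of $M$. This loop space is locally contractible. Therefore $Z$ splits into finitely many clopen sets, on each of which $r$ is null-homotopic in $F$.

Taking $r$ surjective, we see that $F$ has finitely many path components and that they are compact. Each of them is a coset space of an open subgroup of $N$. By the preceding paragraph, each satisfies condition (c) of Theorem C, and so is $AE(1)$.

Thus $p$ factors as $X\to M_1\to M$, where $M_1$ is a connected finite covering space of $M$, and $X\to M_1$ is locally trivial with $AE(1)$ fibers. Such a bundle is $1$-soft: cover the test compactum by finitely many closed sets mapped into trivializing charts, and extend over one set at a time. The connected manifold $M_1$ is $AE(1)$, and hence so is $X$.

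\smallskip
\emph{Case $n\ge2$.} Let $L_1$ be a subgroup with $L\cap N\subseteq L_1\subseteq L$. Then $L\cap L_1N=L_1$. As in Lemma \ref{soft}, $G/L_1\to X$ is the pullback of the bundle of manifolds $G/L_1N\to M$, with fiber $L/L_1$. The comparison map is a homeomorphism because it is a proper bijection.

First let $L_1$ be the preimage in $L$ of the identity component of the Lie group $LN/N$. Then $G/L_1\to X$ is a covering. Since $X$ is simply connected, lifting paths from the base point defines a set-theoretic section $\sigma$.

Let $r\colon S\to X$ map a zero-dimensional compactum onto a given compact subset of $X$. Lifting a null-homotopy of $r$ shows that $\sigma r$ is continuous. So $\sigma$ is continuous on compact sets, and hence on the locally compact space $X$. As $G/L_1$ is connected, it follows that $L_1=L$. In other words, $LN/N$ is connected.

Let $K_1$ be the preimage in $L$ of a maximal compact subgroup of $LN/N$. Let $K\supseteq K_1$ be the preimage in $G$ of a maximal compact subgroup of $G/N$. Both are compact, and $L/K_1$ and $G/K$ are Euclidean spaces by the Cartan--Malcev--Iwasawa theorem \cite{Iw}. By (P1), $G\to G/K$ has a global section, so
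\[
G/K_1\cong\R^d\times K/K_1\quad\text{for some }d.
\]
The map $G/K_1\to X$ is pulled back from a bundle over $M$ with contractible fiber. It therefore has a section and is a homotopy equivalence \cite{Do}. Consequently $K/K_1$ is homotopy equivalent to $X$ and satisfies condition (c) of Theorem C. So $K/K_1$ is $AE(n)$, and the same holds for the retract $X$ of $\R^d\times K/K_1$.
\end{proof}

\end{document}
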